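# A short energy proof of the Liu–Zhou estimates for approximate electromagnetic cloaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhou showed that the regularized transformation-optics cloak changes the electromagnetic impedance map by $O(\rho^3)$ for passive contents and by $O(\rho^2)$ for a hidden point current. We derive both estimates from a uniform $L^2$ resolvent bound, which follows from one energy identity. The argument treats lossless and lossy cloaks, and resonant and non-resonant contents, at once. It also allows arbitrary shapes and bounded measurable anisotropic contents.

## 1. Introduction

Fix $\omega>0$ and let $B_r=\{|x|<r\}\subset\mathbb R^3$. Consider Maxwell's equations

$$\operatorname{curl}E=i\omega\mu H,\qquad \operatorname{curl}H=-i\omega\varepsilon E+J\qquad\text{in }\Omega .$$

The impedance map sends $f=\nu\times E$ to $\nu\times H$. Boundary data are always measured in $H^{-1/2}(\operatorname{Div};\partial\Omega)$. The impedance map of the vacuum is $\Lambda_0$.

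For an orientation-preserving bi-Lipschitz map $\Phi$, the chain rule gives

$$\operatorname{curl}(\Phi'^{\,T}E\circ\Phi)=(\det\Phi')\,\Phi'^{-1}(\operatorname{curl}E)\circ\Phi .$$

So $\Phi$ carries Maxwell's equations to Maxwell's equations. It pushes $\varepsilon$ forward to $\Phi'\varepsilon\Phi'^{\,T}/\det\Phi'$, likewise $\mu$, and $J$ to $\Phi'J/\det\Phi'$. If $\Phi$ fixes $\partial\Omega$, the impedance map is unchanged.

Let $\Phi_\rho:B_2\to B_2$ be the radial map that equals $y/\rho$ on $B_\rho$, fixes $\partial B_2$, and is affine in the radius in between. Following [KSVW, KOVW], Liu and Zhou [LZ] study two cloaks.

* **Lossless cloak.** The contents $(\varepsilon_0,\mu_0,\tilde J)$ fill $B_1$. They are surrounded by the push-forward of the vacuum under $\Phi_\rho$.
* **Lossy cloak.** The contents fill $B_{1/2}$. They are surrounded by the push-forward under $\Phi_{2\rho}$ of the medium with $(\varepsilon,\mu)=(1+i\tau,1)$ in $B_{2\rho}\setminus B_\rho$ and vacuum outside. Here $\tau>0$ is fixed.

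Their main theorem concerns constant scalars $\varepsilon_0,\mu_0>0$ and a frequency that is not an eigenvalue. It says that the impedance map is within $O(\rho^3)$ of $\Lambda_0$ if $\tilde J=0$. It is within $O(\rho^2)$ if $\tilde J$ is a *point current*, that is, a distribution supported at the origin. See [LZ, Propositions 3.2 and 4.2, Remarks 5.2 and 5.3].

### Previous proofs

* Liu and Zhou expand the fields in vector spherical waves, solve the transmission system for every mode, and insert Bessel asymptotics. They do this separately in the passive, active and lossy cases. The asymptotics are for a fixed mode, and the uniformity needed for an operator norm is not addressed.
* Bao and Liu [BL] and Bao, Liu and Zou [BLZ] obtain the rate $\rho^3$ for general shapes and contents. Their method needs a strongly conducting layer, so it does not cover the lossless cloak.
* The strongest results for the lossless cloak that I know are due to Nguyen and Tran [NT]. They treat the radiating problem with piecewise $C^1$ contents and obtain the rates $\rho^3$ and $\rho^2$. They also discovered that the rate drops to $\rho$ when the current excites an interior resonance. Their analysis, which also finds the interior limit, takes about twenty pages. It uses exterior static problems, the Stratton–Chu formula, low-frequency estimates, and separate resonant and non-resonant arguments.

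### What is new

The rates are known. The contribution is the proof, and in particular the resolvent bound of Section 4.

After the change of variables, the contents have diameter $O(\rho)$ and coefficients of size $1/\rho$. They therefore scale exactly like the curl, and we include them in the principal part $T_\rho$ of the operator. The energy outside the contents is given by the quadratic form of $T_\rho$. This form is unchanged if we subtract any element of $\ker T_\rho$, just as magnetic helicity is unchanged if we subtract a gradient. One such subtraction disposes of all interior resonances.

Sections 3–5 are the whole proof of Theorem 1. They use no series, special functions, layer potentials, exterior problems or passage to a limit in $\rho$. Section 6 deduces the result for point currents. The $O(\rho^2)$ claim of [LZ] is false in one degenerate situation, of the kind found in [NT]. We prove the claim in every case in which it is true.

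## 2. Statement

Write $u=(E,h)$ with $h=iH$, and put $Mu=(\operatorname{curl}h,\operatorname{curl}E)$. Maxwell's equations become

$$Mu-\omega\operatorname{diag}(\varepsilon,\mu)u=(iJ,0).$$

Vector operations act on the two halves of $u$ separately. Let $X(U)=H(\operatorname{curl};U)^2$, and let $X_0$ be the subspace of $X(\Omega)$ where $\nu\times E=0$. On $X_0$ the operator $M$ is self-adjoint. We write $(\cdot,\cdot)$ for the Hermitian $L^2$ product and $\|\cdot\|_U$ for the $L^2(U)$ norm. The dot product is bilinear.

Let $\Omega\ni0$ be a smooth bounded domain and $D\subset B_1$ a Lipschitz domain. Let $a,b$ be bounded measurable complex symmetric $6\times6$ matrix functions on $\mathbb R^3$ such that, for some $c>0$:

* on $D$ we have $\operatorname{Re}a\ge c$, $\operatorname{Im}a\ge0$ and $b=0$;
* off $D$ we have $a=0$ and $\operatorname{Re}b\ge c$, with $b=I$ off $B_2$.

Let $j\in L^2(D)^6$, extended by zero. Put

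$$a_\rho=\rho^{-1}a(\cdot/\rho),\qquad b_\rho=b(\cdot/\rho),\qquad j_\rho=\rho^{-2}j(\cdot/\rho),$$

$$T=M-\omega a,\qquad T_\rho=M-\omega a_\rho,\qquad L_\rho=T_\rho-\omega b_\rho .$$

We study the problem

$$L_\rho u=j_\rho\ \text{ in }\Omega,\qquad \nu\times E=f\ \text{ on }\partial\Omega, \tag{1}$$

and write $\Lambda_{\rho,j}f=\nu\times H$.

Undoing the change of variables turns both cloaks into (1), with $\Omega=B_2$, $D=B_1$ and $j=(iJ,0)$:

| cloak | $a$ on $B_1$ | $b$ on $B_2\setminus B_1$ | $J(x)$ |
|---|---|---|---|
| lossless | $\operatorname{diag}(\varepsilon_0,\mu_0)$ | $I$ | $\tilde J(x)$ |
| lossy | $\frac12\operatorname{diag}(\varepsilon_0,\mu_0)$ | $\operatorname{diag}(1+i\tau,1)$ | $\frac14\tilde J(x/2)$ |

We make two assumptions.

**(H0)** $\omega$ is not an eigenfrequency of the empty cavity. Thus $M-\omega:X_0\to L^2$ is invertible [M, Ch. 4].

**(H1)** If $u\in X(B_2)$ satisfies $Tu=0$ and vanishes off $D$, then $u=0$.

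Assumption (H0) is a standing assumption of [LZ]. Assumption (H1) is weaker than their eigenvalue hypothesis, because such a $u$ gives $L_\rho[u(\cdot/\rho)]=0$ for every $\rho$.

Moreover, (H1) is automatic if $a$ equals a constant $a_0$ on $D$. Indeed, the Fourier transform of $u$ is then annihilated by the symbol of $M-\omega a_0$. The determinant of that symbol is a polynomial that is nonzero at the origin, so $\hat u=0$ almost everywhere.

Let $N$ be the space of $n\in X(\mathbb R^3)$ with support in $B_2$ and $Tn=0$.

**Theorem 1.** *Assume (H0) and (H1). There are $C,\rho_0>0$, independent of $f$ and $j$, such that for $\rho<\rho_0$ problem (1) is uniquely solvable and*

$$\|\Lambda_{\rho,j}f-\Lambda_0f\|\le C\big(\rho^3\|f\|+\rho\|j\|\big). \tag{2}$$

*In particular, $\|\Lambda_{\rho,0}-\Lambda_0\|\le C\rho^3$ in operator norm. If $\int j\cdot n=0$ for all $n\in N$, then*

$$\|\Lambda_{\rho,j}f-\Lambda_0f\|\le C\big(\rho^3\|f\|+\rho^2\|j\|\big). \tag{3}$$

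On $D$, an element of $N$ solves the source-free equations with $\nu\cdot\operatorname{curl}E=\nu\cdot\operatorname{curl}H=0$ on $\partial D$. It is thus an interior resonance in the sense of [NT]. For non-resonant contents, (3) therefore holds for every $j$.

For point currents, write $a=\operatorname{diag}(\alpha,\beta)$ on $B_1$, with constants $\alpha,\beta>0$. For $e\in\mathbb C^3$ put

$$\kappa=\omega\sqrt{\alpha\beta},\qquad S(t)=\frac{\sin t}{t}-\cos t,\qquad V_e(x)=\frac{S(\kappa|x|)}{|x|^2}\,e\times x .$$

The *dipole fields* are $(V_e,\operatorname{curl}V_e/\omega\beta)$ and $(\operatorname{curl}V_e/\omega\alpha,V_e)$. They solve $Tu=0$ in $B_1$. Call $J$ *exceptional* if $S(\kappa)=0$ and $\langle J,E\rangle\ne0$ for some dipole field $(E,h)$.

**Theorem 2.** *Take either cloak of [LZ] with a point current $J$, and assume (H0). If $J$ is not exceptional, then for small $\rho$*

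$$\|\Lambda_{\rho,J}f-\Lambda_0f\|\le C\big(\rho^3\|f\|+\rho^2\big).$$

*If $J$ is exceptional, then $\|\Lambda_{\rho,J}0\|$ has exact order $\rho$.*

### Standard tools

Besides Sobolev's, Poincaré's and Rellich's theorems and interior elliptic regularity, we use three standard facts.

**(F1) Green's formula** [M, Ch. 3]. If $v=(E,h)\in X_0$ and $u'=(E',h')\in X(\Omega)$, then

$$\int_\Omega (Mv\cdot u'-v\cdot Mu')=[\nu\times h,\nu\times E'],\qquad [p,g]:=\int_{\partial\Omega}p\cdot(g\times\nu).$$

This pairing identifies $H^{-1/2}(\operatorname{Div};\partial\Omega)$ with its dual.

**(F2) Poincaré's lemma** [GR, Ch. I; CM, §3]. A curl-free $L^2$ field on a spherical shell is the gradient of an $H^1$ function. On a ball, every $u\in H(\operatorname{curl})$ can be written $u=Ru+\nabla p$, where $p\in H^1$ and $R:H(\operatorname{curl})\to H^1$ is bounded and linear.

**(F3) The Peetre–Tartar lemma.** Let $Z$ be a bounded injective operator and $R$ a compact operator, both defined on a Banach space. If $\|u\|\le C(\|Zu\|+\|Ru\|)$ for all $u$, then $\|u\|\le C'\|Zu\|$ for all $u$. (Otherwise, unit vectors with $Zu_k\to0$ would have a Cauchy subsequence, whose limit would lie in $\ker Z$.)

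## 3. A lemma at unit scale

The first step does not involve $\rho$. It is the usual argument behind compactness in Maxwell's equations; compare [W].

**Lemma 3.** *Let $B=B_2$. For every $u\in X(B)$ there is $n\in N$ such that*

$$\|u-n\|_D\le C\|Tu\|_B,\qquad \|n\|\le C\|u\|_B .$$

*Moreover, $\|u\|_D\le C(\|u\|_{B\setminus D}+\|Tu\|_B)$.*

*Proof.* Write $u=Ru+\nabla p$, where $p$ has mean zero on $D$. Extend $p|_D$ to $q\in H_0^1(B)^2$ with $\|\nabla q\|_B\le C\|\nabla p\|_D$. Since $(Mu,\nabla q)=0$,

$$\omega(a\nabla q,\nabla q)=-(Tu,\nabla q)-\omega(aRu,\nabla q).$$

Taking real parts gives $\|\nabla q\|_B\le C(\|Tu\|_B+\|Ru\|_B)$.

Let $K$ be the kernel of $T$ in $X(B)$. It is closed in $L^2(B)$. The field $u-(Ru+\nabla q)=\nabla(p-q)$ is curl-free and vanishes on $D$, so it lies in $K$. Hence

$$\|u\|_D+\operatorname{dist}_{L^2(B)}(u,K)\le 2\|Ru+\nabla q\|_B\le C\big(\|Tu\|_B+\|Ru\|_B\big).$$

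The norm of $X(B)$ is equivalent to $\|u\|_B+\|Tu\|_B$, and $R:X(B)\to L^2(B)$ is compact. We apply (F3) twice.

First take $Zu=(Tu,u|_{B\setminus D})$ on $X(B)$. This is injective by (H1), and we obtain the last assertion of the lemma.

Next take $Z=T$ on $X(B)\cap K^\perp$. We obtain $\|u-n_0\|_B\le C\|Tu\|_B$, where $n_0$ is the $L^2$ projection of $u$ onto $K$.

On the shell $1<|x|<2$ the field $n_0$ is curl-free, so $n_0=\nabla\psi$ with $\psi$ of mean zero. Replace it there by $\nabla(\chi\psi)$, where $\chi\in C_c^\infty(B)$ equals $1$ on $B_{3/2}$. The resulting field $n$ lies in $N$, equals $n_0$ on $D$, and satisfies $\|n\|\le C\|n_0\|_B\le C\|u\|_B$. ∎

If $u(x)=v(\rho x)$, then $Tu(x)=\rho\,(T_\rho v)(\rho x)$. Let $N_\rho=\{n(\cdot/\rho):n\in N\}$. By the lemma, every $v\in X(\Omega)$ has an $n\in N_\rho$ with

$$\|v-n\|_{\rho D}\le C\rho\|T_\rho v\|_{B_{2\rho}},\qquad\|n\|\le C\|v\|. \tag{4}$$

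We also have

$$\|v\|\le C\big(\|v\|_{\Omega\setminus\rho D}+\rho\|T_\rho v\|\big). \tag{5}$$

## 4. The uniform resolvent bound

**Proposition 4.** *For small $\rho$, the operator $L_\rho:X_0\to L^2(\Omega)^6$ is invertible, and $\|L_\rho^{-1}F\|\le C\|F\|$ with $C$ independent of $\rho$.*

*Proof.* Let $v\in X_0$, $F=L_\rho v$ and $A=\|v\|+\|F\|$. Then $T_\rho v=F+\omega b_\rho v$ has norm at most $CA$. Take $n$ from (4) and put $w=v-n\in X_0$. Since $Mw=T_\rho v+\omega a_\rho w$ and $|a_\rho|\le C/\rho$,

$$\|w\|_{\rho D}\le C\rho A,\qquad \|w\|+\|Mw\|\le CA. \tag{6}$$

*The energy identity.* The imaginary part of $(T_\rho n,n)=0$ gives $(\operatorname{Im}a_\rho)n=0$. So the formal adjoint of $T_\rho$ also annihilates $n$, and $(T_\rho v,v)=(T_\rho w,w)$. Written out, this says

$$\omega(b_\rho v,v)=(Mw,w)-\omega(a_\rho w,w)-(F,v). \tag{7}$$

By (6), the last two terms have modulus at most $C\rho A^2$ and $A\|F\|$ respectively.

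*The term $(Mw,w)$.* Outside $B_{2\rho}$ we have $w=v$ and $L_\rho=M-\omega$. Therefore

$$(M-\omega)w=F+G,\qquad G=0\ \text{ off }B_{2\rho},\qquad\|G\|\le CA.$$

By (H0), there is $z\in X_0$ with $(M-\omega)z=Mw$ and $\|z\|+\|Mz\|\le CA$. The field $\omega z=M(z-w)$ is divergence-free. So on a fixed ball around the origin, $z$ is bounded by $CA$ in $H^1$, and hence in $L^6$. Hölder's inequality gives $\|z\|_{B_{2\rho}}\le C\rho A$. Consequently

$$|(Mw,w)|=|(z,(M-\omega)w)|=|(z,F+G)|\le C\big(A\|F\|+\rho A^2\big).$$

*Conclusion.* The real part of (7) now gives $\|v\|^2_{\Omega\setminus\rho D}\le C(A\|F\|+\rho A^2)$. By (5),

$$A^2\le C\big(A\|F\|+\rho A^2\big).$$

For small $\rho$ this yields $\|v\|\le C\|L_\rho v\|$. So the closed operator $L_\rho$ is injective and has closed range. Its adjoint is its complex conjugate, which is also injective. Hence $L_\rho$ is onto. ∎

## 5. Proof of Theorem 1

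Let $u_f$ be the vacuum solution with boundary data $f$. Its components solve the Helmholtz equation, so $|u_f|+|\nabla u_f|\le C\|f\|$ near the origin. Put

$$m_f=\sup_{B_{3\rho}}|u_f|\le C\|f\|.$$

**Step 1: cut a hole in the vacuum solution.** Let $\ell(y)=\int_0^1y\cdot u_f(ty)\,dt$. Poincaré's formula reads

$$u_f-\nabla\ell=-y\times\int_0^1t\,(\operatorname{curl}u_f)(ty)\,dt .$$

Since $|\operatorname{curl}u_f|=\omega|u_f|$, we have $|\ell|+|u_f-\nabla\ell|\le C\rho\,m_f$ on $B_{3\rho}$.

Take a smooth $\theta$ with $\theta=0$ on $B_{2\rho}$, $\theta=1$ off $B_{3\rho}$, and $|\nabla\theta|\le C/\rho$. Set

$$\varphi_f=\theta u_f+\ell\,\nabla\theta,\qquad\text{so that}\qquad \operatorname{curl}\varphi_f=\theta\operatorname{curl}u_f+\nabla\theta\times(u_f-\nabla\ell).$$

Both fields are bounded by $Cm_f$ on $B_{3\rho}$. Thus $F_f:=L_\rho\varphi_f=(M-\omega)\varphi_f$ is bounded by $Cm_f$ and vanishes off $B_{3\rho}$.

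By Proposition 4, the solution of (1) with $j=0$ is $U_f=\varphi_f-L_\rho^{-1}F_f$, and

$$\|F_f\|+\|U_f\|_{B_{3\rho}}\le C\rho^{3/2}m_f. \tag{8}$$

**Step 2: reciprocity.** For general $j$, the unique solution of (1) is $\varphi_f+v$, where $v=L_\rho^{-1}(j_\rho-F_f)$. Near $\partial\Omega$ we have $\varphi_f=u_f$. Apply (F1) to $v$ and $U_g$, for arbitrary boundary data $g$. Since $a$ and $b$ are symmetric and $L_\rho U_g=0$,

$$i\,[\Lambda_{\rho,j}f-\Lambda_0f,\ g]=\int_{B_{3\rho}}(j_\rho-F_f)\cdot U_g. \tag{9}$$

Now $\|j_\rho\|=\rho^{-1/2}\|j\|$. By (8), the right side of (9) has modulus at most

$$C\big(\rho^{-1/2}\|j\|+\rho^{3/2}\|f\|\big)\,\rho^{3/2}\|g\| .$$

This proves (2).

Since $T_\rho U_g=\omega b_\rho U_g$, estimates (4) and (8) give an $n\in N_\rho$ with

$$\|U_g-n\|_{\rho D}\le C\rho^{5/2}\|g\|. \tag{10}$$

If $j$ annihilates $N$, then

$$\Big|\int j_\rho\cdot U_g\Big|=\Big|\int j_\rho\cdot(U_g-n)\Big|\le C\rho^2\|j\|\|g\| .$$

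This proves (3). ∎

**Remark.** Step 1 also gives the convergence of the fields in [LZ, Proposition 3.3], namely $\|U_f-u_f\|_\Omega\le C\rho^{3/2}\|f\|$. The field $\rho\,U_f(\rho\,\cdot)$ in the cloaked region is $O(\rho)$ in $L^2(D)$ by (8). For non-resonant contents it is $O(\rho^2)$ by (10).

## 6. Point currents: proof of Theorem 2

**Removing the singularity.** Let $\Gamma=e^{i\kappa|x|}/(4\pi|x|)$ and $h_J=i\operatorname{curl}(\Gamma*J)$. The distribution

$$u_J=\big((\operatorname{curl}h_J-iJ)/\omega\alpha,\ h_J\big)$$

solves $Tu_J=(iJ,0)$ in $B_1$ and is smooth off the origin. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin, and put

$$j=(iJ,0)-T(\chi u_J)\in C_c^\infty(B_1)^6 .$$

Subtracting $\rho^{-1}(\chi u_J)(\cdot/\rho)$ from the solution turns the point-current problem into (1), so $\Lambda_{\rho,J}=\Lambda_{\rho,j}$. For non-resonant contents, Theorem 1 now finishes the proof. The rest of this section deals with resonances.

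For any solution $d=(E_d,h_d)$ of $Td=0$ in $B_1$, integration by parts gives

$$\int j\cdot d=i\langle J,E_d\rangle. \tag{11}$$

**Only angular degree one matters.** The orthogonal projection onto fields of angular degree one is

$$Pu(x)=3\int_{SO(3)}(\operatorname{tr}O)\,O\,u(O^{-1}x)\,dO .$$

It commutes with $M$, $T_\rho$, $L_\rho$ and the tangential trace, and $(Pu)(0)=u(0)$ for continuous $u$.

Thus $U_g-PU_g=U_{g'}$ with $g'=g-Pg$, and $u_{g'}(0)=0$. So $m_{g'}\le C\rho\|g\|$, and (8) gives $\|U_{g'}\|_{\rho D}\le C\rho^{5/2}\|g\|$. With $n$ from (10), write $U_g=U_{g'}+P(U_g-n)+Pn$. Then

$$\int j_\rho\cdot U_g=\int j_\rho\cdot Pn+O(\rho^2\|g\|). \tag{12}$$

We next identify the field $d=(Pn)(\rho\,\cdot)\in N$ on $B_1$. Each half $W$ of $d$ is a divergence-free solution of $(\Delta+\kappa^2)W=0$ there. So $x\cdot W$ is a smooth degree-one solution of the same equation. It therefore has the form $(e\cdot x)S(\kappa|x|)/|x|^2$. On the other hand,

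$$x\cdot V_e=0,\qquad x\cdot\operatorname{curl}V_e=2(e\cdot x)\,S(\kappa|x|)/|x|^2 .$$

So subtracting two dipole fields from $d$ removes both radial components. On each sphere, the two halves of the remainder are tangent fields with zero surface divergence and zero surface curl. They therefore vanish, and $d$ is a sum of two dipole fields on $B_1$.

Finally, $\omega ad=Md$ is divergence-free in $\mathbb R^3$ and vanishes off $B_1$. So the radial components of $d|_{B_1}$ vanish at $|x|=1$. If $S(\kappa)\ne0$, this forces $d=0$ on $B_1$.

By (11), it follows that $\int j_\rho\cdot Pn=\rho\int j\cdot d=0$ whenever $J$ is not exceptional. Now (8), (9) and (12) give the first assertion of Theorem 2.

**The exceptional case.** The upper bound is (2). For the lower bound, let $S(\kappa)=0$ and let $d$ be a dipole field with $\langle J,E_d\rangle\neq0$. We treat $d=(V_e,\operatorname{curl}V_e/\omega\beta)$. For the other type, exchange the roles of $(E,\varepsilon)$ and $(h,\mu)$.

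In a medium made of constant spherical layers, take $E=\psi(r)r^{-2}\,e\times y$ with $r=|y|$, and $h=\operatorname{curl}E/\omega\mu$. This solves Maxwell's equations if $\psi$ and $\psi'/\mu$ are continuous and, in each layer,

$$\psi''=(2r^{-2}-\omega^2\varepsilon\mu)\psi .$$

Start from $\psi=\rho S(\kappa r/\rho)$ for $r<\rho$, which gives the field $d(\cdot/\rho)$. Continue it outwards to a solution $U_g$ of $L_\rho U_g=0$ in $\Omega$.

We have $\psi(\rho)=0$ and $\psi'(\rho+)=O(\rho)$. On $[\rho,2\rho]$ the equation has bounded coefficients in the variable $r/\rho$. Hence $\psi(2\rho)=O(\rho^2)$ and $\psi'(2\rho+)=O(\rho)$. For $r>2\rho$,

$$\psi=c_1S(\omega r)+c_2Y(\omega r),\qquad Y(t)=t^{-1}\cos t+\sin t .$$

Taking Wronskians at $r=2\rho$ gives $c_1=O(1)$ and $c_2=O(\rho^3)$. So $\|g\|\le C$. By (9) with $f=0$, and by (11),

$$C\|\Lambda_{\rho,J}0\|\ \ge\ \Big|\int j_\rho\cdot d(\cdot/\rho)\Big|=\rho\,|\langle J,E_d\rangle| .\qquad∎$$

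For example, $J=\delta_0e$ with $e\neq0$ is exceptional whenever $\tan\kappa=\kappa$. By Proposition 4, $\omega$ is still not an eigenvalue for small $\rho$. So this case has to be excluded from [LZ, Proposition 4.2].

## References

[BL] G. Bao and H. Liu, *Nearly cloaking the full Maxwell equations*, arXiv:1210.2447.

[BLZ] G. Bao, H. Liu and J. Zou, *Nearly cloaking the full Maxwell equations: cloaking active contents with general conducting layers*, J. Math. Pures Appl. 101 (2014), 716–733.

[CM] M. Costabel and A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010), 297–320.

[GR] V. Girault and P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986.

[KOVW] R. V. Kohn, D. Onofrei, M. S. Vogelius and M. I. Weinstein, *Cloaking via change of variables for the Helmholtz equation*, Comm. Pure Appl. Math. 63 (2010), 973–1016.

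[KSVW] R. V. Kohn, H. Shen, M. S. Vogelius and M. I. Weinstein, *Cloaking via change of variables in electric impedance tomography*, Inverse Problems 24 (2008), 015016.

[LZ] H. Liu and T. Zhou, *On approximate electromagnetic cloaking by transformation media*, SIAM J. Appl. Math. 71 (2011), 218–241. Numbering follows arXiv:1009.4501.

[M] P. Monk, *Finite Element Methods for Maxwell's Equations*, Oxford University Press, 2003.

[NT] H.-M. Nguyen and L. Tran, *Approximate cloaking for electromagnetic waves via transformation optics: cloaking versus infinite energy*, Math. Models Methods Appl. Sci. 29 (2019); arXiv:1811.00406.

[W] C. Weber, *A local compactness theorem for Maxwell's equations*, Math. Methods Appl. Sci. 2 (1980), 12–25.
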